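\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[cor]{Definition}
\newtheorem{example}[cor]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^n\setminus\{0\}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pucci}{\mathcal{P}^-}
\newcommand{\Pucci}{\mathcal{P}^+}

\begin{document}
\title[Fundamental solutions without homogeneity]{Fundamental solutions of fully nonlinear\\ elliptic equations without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every uniformly elliptic operator $F$ with $F(0)=0$ has two fundamental solutions, each unique up to additive constants and the dilations $u\mapsto t^2u(\cdot/t)$. They describe, with a power rate, the solutions of $F(D^2u)=0$ which are bounded on one side near an isolated singularity or near infinity, and they yield a Liouville theorem in $\Rp$. This removes the hypothesis of positive homogeneity from the theorems of Armstrong, Sirakov and Smart. We also answer a question of those authors by proving that at least one of the two fundamental solutions is unbounded at the origin. For homogeneous operators we obtain sharp inequalities between the two scaling exponents. In particular $(\alpha^*+1)(\tilde\alpha^*+1)\geq1$, with equality exactly when $n=2$.
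\end{abstract}

\maketitle

\section{Introduction and main results}

By a classical theorem of B\^ocher \cite{B}, a positive harmonic function in a punctured ball is the sum of a multiple of the fundamental solution and a function harmonic in the whole ball. This article concerns the corresponding theory for viscosity solutions of
\begin{equation}\label{eq:F}
F(D^2u)=0
\end{equation}
in dimension $n\geq2$. Two hypotheses on the operator will appear.
\begin{itemize}
\item[(H1)] There are $0<\lambda\leq\Lambda$ such that $\lambda\trace N\leq F(M-N)-F(M)\leq\Lambda\trace N$ for all symmetric matrices $M$ and $N\geq0$.
\item[(H2)] $F(tM)=tF(M)$ for all $M$ and all $t\geq0$.
\end{itemize}
Our starting point is the following result.

\begin{thm}[Armstrong, Sirakov and Smart \cite{ASS}]\label{thm:ASS}
Assume (H1) and (H2). There are a number $\alpha^*=\alpha^*(F)>-1$ and a solution $\Phi$ of \eqref{eq:F} in $\Rp$ such that, for all $s>0$,
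\begin{gather*}
\Phi(sx)=s^{-\alpha^*}\Phi(x)\ \text{ and }\ \alpha^*\Phi>0\quad\text{if }\alpha^*\neq0,\\
\Phi(sx)=\Phi(x)-\log s\quad\text{if }\alpha^*=0.
\end{gather*}
The nonconstant solutions in $\Rp$ which are bounded below near the origin and bounded above near infinity are the functions $a\Phi+b$, with $a>0$ and $b\in\R$.
\end{thm}

The number $\alpha^*$ is called the \emph{scaling exponent}. From Theorem \ref{thm:ASS} and its counterpart for the dual operator $\tilde F(M):=-F(-M)$ one obtains two fundamental solutions, and in \cite{ASS} they are used to classify the solutions bounded on one side near a point or near infinity. That work extended results of Labutin \cite{L} on rotationally invariant operators. For linear equations, see Gilbarg and Serrin \cite{GS}.

Homogeneity has remained a hypothesis in later developments, such as the theory of singular solutions in cones \cite{ASS2} and the theory of tangents of Harvey and Lawson \cite{HL}. It is a real restriction, because it is lost when a quadratic polynomial is subtracted from a solution. For example, Lian and Zhang \cite{LZ} reduce exterior solutions of quadratic growth of convex equations to solutions bounded on one side, and they point out that the loss of (H2) prevents a complete classification. For smooth operators one can linearize at infinity, as Li, Li and Yuan \cite{LLY} do. Near an isolated singularity, where the Hessian is large, smoothness gives no such help.

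Here we dispense with (H2). \emph{Unless we say otherwise, we assume only (H1) and $F(0)=0$.} The latter is a normalization, obtained by subtracting a quadratic solution. Multiples of solutions need no longer be solutions, and their role is taken by the dilations
\[
(T_tu)(x):=t^2u(x/t),\qquad t>0,
\]
which preserve \eqref{eq:F} for every $F$. We write $u(0)$ and $u(\infty)$ for the limits of $u(x)$ in $[-\infty,\infty]$ as $x\to0$ and as $|x|\to\infty$.

\begin{definition}
A solution $u$ of \eqref{eq:F} in $\Rp$ is \emph{upward-pointing} if both limits exist and $u(0)>u(\infty)$.
\end{definition}

\begin{thm}\label{thm:main}
Equation \eqref{eq:F} has an upward-pointing solution $\Phi$. Every upward-pointing solution equals $T_t\Phi+b$ for exactly one pair $t>0$, $b\in\R$. Moreover $\Phi(-x)=\Phi(x)$.
\end{thm}

Under (H2), the function $\Phi$ of Theorem \ref{thm:ASS} satisfies $T_t\Phi=t^{2+\alpha^*}\Phi$ up to a constant, so the two theorems describe the same family. Without (H2) there need not be any scaling exponent, and $\Phi$ can even be bounded (Example \ref{ex:radial}).

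We fix upward-pointing solutions $\Phi$ for $F$ and $\tilde\Phi$ for $\tilde F$, and call $\Phi$ and $-\tilde\Phi$ the \emph{fundamental solutions} of \eqref{eq:F}. The Liouville theorem takes the following form.

\begin{thm}\label{thm:liouville}
Let $u$ solve \eqref{eq:F} in $\Rp$. If $u$ is bounded on one side near the origin, and on one side near infinity, then $u$ is one of the functions $b$, $T_t\Phi+b$, $-T_t\tilde\Phi+b$, with $t>0$ and $b\in\R$.
\end{thm}

To state the local results, let $\zeta\in\{0,\infty\}$ and $\delta(x):=\min\{|x|,|x|^{-1}\}$. We write $u\simeq_\zeta v$ if, for some $b\in\R$,
\[
u=v+b+O\big(\delta^\gamma\min\{1,|v-v(\zeta)|\}\big)\quad\text{as }x\to\zeta.
\]
The minimum is $1$ when $v(\zeta)$ is infinite. The exponent $\gamma>0$ is provided by the proofs and depends only on $n,\lambda,\Lambda$.

\begin{thm}\label{thm:origin}
Let $u$ solve \eqref{eq:F} in $B_1\setminus\{0\}$ and be bounded on one side near the origin. Then exactly one of the following holds.
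\begin{itemize}
\item[(i)] $u$ extends to a solution in $B_1$.
\item[(ii)] $u\simeq_0T_t\Phi$ for a unique $t>0$.
\item[(iii)] $u\simeq_0-T_t\tilde\Phi$ for a unique $t>0$.
\end{itemize}
In cases (ii) and (iii) the remainder, $w=u-T_t\Phi$ or $w=u+T_t\tilde\Phi$, extends continuously to the origin and satisfies the Pucci inequalities $\pucci(D^2w)\leq0\leq\Pucci(D^2w)$ in all of $B_1$.
\end{thm}

\begin{thm}\label{thm:infinity}
Let $u$ solve \eqref{eq:F} in $\R^n\setminus\bar B_1$ and be bounded on one side near infinity. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $u=b+O(|x|^{-\gamma})$, where $\min_{\partial B_r}u\leq b\leq\max_{\partial B_r}u$ for all $r>1$.
\item[(ii)] $u\simeq_\infty T_t\Phi$ for a unique $t>0$.
\item[(iii)] $u\simeq_\infty-T_t\tilde\Phi$ for a unique $t>0$.
\end{itemize}
\end{thm}

These statements sharpen those of \cite{ASS} even under (H2), since the errors there are $O(1)$ or $o(|\Phi|)$. Theorem \ref{thm:infinity} also applies to the shifted operators which arise in \cite{LZ}.

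We next compare $\Phi$ with $\tilde\Phi$. It is asked in \cite[Section 4]{ASS} whether $\alpha^*$ and $\tilde\alpha^*:=\alpha^*(\tilde F)$ can both be negative, that is, whether both fundamental solutions can be bounded near the origin. The question is recalled in \cite{LZ}. The answer is no, and this too does not depend on (H2).

\begin{thm}\label{thm:unbounded}
At least one of $\Phi(0)$ and $\tilde\Phi(0)$ is $+\infty$.
\end{thm}

For homogeneous operators we can be much more precise.

\begin{thm}\label{thm:exponents}
Assume (H1) and (H2), and set $\kappa:=\frac\lambda\Lambda(n-2)$ and $K:=\frac\Lambda\lambda(n-2)$. Then
\begin{equation}\label{eq:exponents}
(\alpha^*+1-K)_+(\tilde\alpha^*+1-K)_+\leq1\leq(\alpha^*+1-\kappa)_+(\tilde\alpha^*+1-\kappa)_+.
\end{equation}
In particular,
\begin{equation}\label{eq:maxmin}
\max\{\alpha^*,\tilde\alpha^*\}\geq\tfrac\lambda\Lambda(n-2)\quad\text{and}\quad\min\{\alpha^*,\tilde\alpha^*\}\leq\tfrac\Lambda\lambda(n-2).
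\end{equation}
\end{thm}

For all $n,\lambda,\Lambda$, each of these inequalities is an equality for some $F$. If the ellipticity constants are left free, the pairs in $(-1,\infty)^2$ which occur as $(\alpha^*,\tilde\alpha^*)$ are exactly those with
\[
(\alpha^*+1)(\tilde\alpha^*+1)=1\ \text{ if }n=2,\qquad(\alpha^*+1)(\tilde\alpha^*+1)>1\ \text{ if }n\geq3;
\]
see Example \ref{ex:range}. The earlier results of this kind concern radial fundamental solutions, for which the problem is algebraic. In that case \eqref{eq:maxmin} is proved in \cite[Section 4]{ASS}. The inequality $(\alpha^*+1)(\tilde\alpha^*+1)\geq1$ appears in \cite[(3.15)]{HL} for equations invariant under a group which acts transitively on the sphere.

The main step toward Theorems \ref{thm:main}--\ref{thm:infinity} is a ratio limit theorem for two positive solutions $u$ and $v$. For homogeneous equations such results are proved by touching $u$ with a multiple of $v$; see \cite{L,ASS,FP,LZ}. We touch $u$ with $T_tv$ instead. This works because the minimum of $v$ over $\partial B_r$ grows at most linearly in $r$, while $T_t$ scales quadratically, so that $T_tv$ is asymptotically strictly increasing in $t$. Theorem \ref{thm:unbounded} comes from a conservation law in the plane, which links the points where the two fundamental solutions have the same Hessian. Theorem \ref{thm:exponents} comes from a maximum principle in two points.

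Section \ref{sec:prelim} collects facts about the Pucci class. We construct $\Phi$ in Section \ref{sec:existence} and give examples in Section \ref{sec:examples}. The proofs of Theorems \ref{thm:main}--\ref{thm:infinity} are completed in Section \ref{sec:sing}, and Theorems \ref{thm:unbounded} and \ref{thm:exponents} are proved in Section \ref{sec:duality}.

\section{Preliminaries}\label{sec:prelim}

We use the sign conventions of \cite{ASS}. Thus $\Pucci(M)$ and $\pucci(M)$ are the maximum and the minimum of $-\trace(AM)$ over $\lambda I\leq A\leq\Lambda I$, and (H1) is equivalent to
\[
\pucci(M-N)\leq F(M)-F(N)\leq\Pucci(M-N).
\]
The \emph{Pucci class} $S(\Omega)$ consists of the continuous functions $w$ with $\pucci(D^2w)\leq0\leq\Pucci(D^2w)$ in $\Omega$. It is preserved under multiplication by real numbers and addition of affine functions. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. We put
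\[
m_w(r):=\min_{\partial B_r}w,\qquad M_w(r):=\max_{\partial B_r}w.
\]
The following standard facts will be used freely; see \cite{CC,CIL}.
\begin{itemize}
\item Solutions of \eqref{eq:F}, and differences of two solutions, belong to $S$.
\item Functions in $S$ obey the strong maximum principle, and nonnegative ones obey the Harnack inequality. In particular, if $w\in S$ is nonnegative in $\{r/2<|x|<2r\}$, then $M_w(r)\leq Cm_w(r)$ with $C$ universal.
\item Solutions satisfy universal interior $C^{1,\gamma}$ estimates, and locally uniform limits of solutions are solutions. In particular, a positive solution $v$ in the above annulus satisfies $|x||Dv|\leq Cv$ on $\partial B_r$.
\item The comparison principle holds, and the Dirichlet problem in an annulus with continuous data is solvable.
\item If $n=2$, solutions are $C^{2,\gamma}$, with universal interior estimates (Nirenberg's theorem; see \cite[Chapter 4]{FR}). They are smooth if $F$ is smooth.
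\end{itemize}

We treat the two ends $\zeta\in\{0,\infty\}$ together. Let $E_r:=\bar B_r\setminus\{0\}$ and $r':=r/2$ if $\zeta=0$, and let $E_r:=\R^n\setminus B_r$ and $r':=2r$ if $\zeta=\infty$. A function defined \emph{near $\zeta$} has as its domain the interior of some $E_R$, or $\Rp$. Only radii $r$ for which $E_r$ lies in the domain are considered.

\begin{lem}\label{lem:growth}
Let $\beta:=1-\lambda/(2\Lambda)$, and let $v\in S$ be positive near $\zeta$. Then $m_v(r)/r$ is nonincreasing for $r$ near $\zeta$. If $v$ is defined and positive in $B_R\setminus\{0\}$, where $R\leq\infty$, then $m_v(r)/r^\beta$ is nonincreasing on $(0,R)$. A function in $S$ which is bounded on one side near infinity is $O(|x|)$ there.
\end{lem}

\begin{proof}
We have $\Pucci(D^2|x|^\beta)=\beta|x|^{\beta-2}(\Lambda(1-\beta)-\lambda(n-1))<0$. Hence comparison in an annulus $\rho\leq|x|\leq s$ in which $v>0$ gives
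\[
m_v(r)\geq m_v(s)\frac{r^\beta-\rho^\beta}{s^\beta-\rho^\beta}\qquad(\rho<r<s).
\]
In a punctured ball, let $\rho\to0$. Near infinity, fix $\rho$ and note that $(r^\beta-\rho^\beta)/r$ decreases for large $r$. The last assertion now follows from the Harnack inequality.
\end{proof}

\begin{definition}
A function $w$ defined near $\zeta$ has a \emph{peak} at $\zeta$ if $w(\zeta)\in(-\infty,+\infty]$ exists and $w<w(\zeta)$ near $\zeta$. It has a \emph{pit} if $-w$ has a peak. It is \emph{neutral} at $\zeta$ if $m_w(r)\leq w\leq M_w(r)$ in $E_r$ for every $r$.
\end{definition}

The existence of the limit in the next lemma is classical; compare \cite{GS} and \cite[Section 5]{ASS}.

\begin{lem}\label{lem:types}
(i) Let $w\in S$ be bounded on one side near $\zeta$. Then $w(\zeta)$ exists, and exactly one of the following holds: $w$ has a peak, $w$ has a pit, $w$ is neutral. For every $r$, a peak implies $w\geq m_w(r)$ in $E_r$, and a pit implies $w\leq M_w(r)$ in $E_r$.

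(ii) Let $w\in S(\Rp)$ be nonconstant and bounded on one side near each end. Then $w$ lies strictly between $w(0)$ and $w(\infty)$. In particular, it has a peak at one end and a pit at the other.
\end{lem}

\begin{proof}
To find the limit we may assume that $w$ is bounded below and that $\ell:=\liminf_{x\to\zeta}w$ is finite. For $\ep>0$, the function $w-\ell+\ep$ is positive near $\zeta$, and it is at most $2\ep$ at a sequence of points tending to $\zeta$. By the Harnack inequality it is at most $C\ep$ on the spheres through these points, and hence between these spheres. Thus $w(\zeta)=\ell$.

Now regard $w$ as a continuous map from the compact set $E_r\cup\{\zeta\}$ to $[-\infty,\infty]$. If $\sup_{E_r}w>M_w(r)$ for some $r$, then by the strong maximum principle the maximum is attained only at $\zeta$, and $w$ has a peak. Likewise $\inf_{E_r}w<m_w(r)$ gives a pit. Conversely, suppose that $w$ has a peak. Then $M_w(r)<w(\zeta)$ for $r$ near $\zeta$, which excludes the other two cases. For any $r$, the minimum over $E_r\cup\{\zeta\}$ is not attained at $\zeta$, so it is attained on $\partial B_r$. Pits are symmetric, and (i) follows. For (ii), apply the strong maximum principle on the compact space $\R^n\cup\{\infty\}$.
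\end{proof}

The removability argument below is a variant of those in \cite[Section 5]{ASS} and \cite{CLN}.

\begin{lem}\label{lem:neutral}
Let $w\in S$ be neutral at $\zeta$. Then $w=w(\zeta)+O(\delta^\gamma)$ for a universal $\gamma>0$. If $\zeta=0$, $G$ satisfies (H1), and $G(D^2w)\leq0$ in a punctured ball, then $G(D^2w)\leq0$ in the whole ball. The same holds for supersolutions.
\end{lem}

\begin{proof}
The Harnack inequality for $w-\inf_{E_r}w$ gives
\[
\osc_{E_{r'}}w=\osc_{\partial B_{r'}}w\leq(1-C^{-1})\osc_{E_r}w,
\]
and iteration proves the first claim.

Let $\zeta=0$, and let $\varphi$ be a smooth function such that $w-\varphi$ has a strict maximum over $\bar B_r$ at $0$. We may assume $w(0)=\varphi(0)=0$. Suppose there are vectors $q_j\to0$ such that $w-\varphi+q_j\cdot x$ attains its maximum over $\bar B_r$ at a point $x_j\neq0$. Then $x_j\to0$ and $G(D^2\varphi(x_j))\leq0$ for large $j$, so $G(D^2\varphi(0))\leq0$ as required. If there is no such sequence, then $w-\varphi\leq-\ep|x|$ for some $\ep>0$. The function $v:=D\varphi(0)\cdot x-w\in S$ is then positive near $0$, and Lemma \ref{lem:growth} gives $v\geq c|x|^\beta$. Since $\beta<1$, it follows that $w<0$ near $0$, contrary to neutrality. For supersolutions, consider $-w$ and $\tilde G$.
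\end{proof}

\section{Existence of fundamental solutions}\label{sec:existence}

We obtain $\Phi$ as a limit of solutions in annuli. Since these cannot be normalized by division, we adjust their boundary values.

\begin{prop}\label{prop:existence}
Equation \eqref{eq:F} has an upward-pointing solution.
\end{prop}

\begin{proof}
Fix $j\geq3$. For $k\geq0$, let $u$ solve \eqref{eq:F} in $A_j:=\{1/j<|x|<j\}$, with $u=k$ on $\partial B_{1/j}$ and $u=0$ on $\partial B_j$. Then $0\leq u\leq k$, and by the maximum principle
\begin{equation}\label{eq:annuli}
u\geq m_u(2)\ \text{ in }A_j\cap B_2,\qquad u\leq M_u(1/2)\ \text{ in }A_j\setminus B_{1/2}.
\end{equation}
The quantity $d(k):=M_u(1/2)-m_u(2)\geq0$ vanishes at $k=0$, and by comparison it is continuous in $k$.

The solution of $\Pucci(D^2h)=0$ in an annulus with boundary values $1$ on one sphere and $0$ on the other is positive inside. Using multiples of such functions as lower barriers in the two annuli in \eqref{eq:annuli}, we find $c_j>0$, independent of $k$, with
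\[
u-m_u(2)\geq c_j(k-m_u(2)),\qquad M_u(1/2)-u\geq c_jM_u(1/2)\qquad\text{on }\partial B_1.
\]
Adding these gives $d(k)\geq c_jk$. We may therefore choose $k$ so that $d(k)=1$.

For this $k$ put $w_j:=u-m_u(2)$. By \eqref{eq:annuli}, $w_j\geq0$ in $A_j\cap B_2$ and $1-w_j\geq0$ in $A_j\setminus B_{1/2}$. Both functions are at most $1$ on $\partial B_1$. The Harnack inequality thus bounds $w_j$ on each compact subset of $\Rp$, uniformly for large $j$. A subsequence converges locally uniformly to a solution $\Phi$ such that
\[
\Phi\geq m_\Phi(2)=0\ \text{ in }B_2\setminus\{0\},\qquad\Phi\leq M_\Phi(1/2)=1\ \text{ in }\R^n\setminus B_{1/2}.
\]
By Lemma \ref{lem:types}(ii), the value $0$ lies strictly between $\Phi(0)$ and $\Phi(\infty)$. As $\Phi(0)\geq0$, we conclude that $\Phi(0)>\Phi(\infty)$.
\end{proof}

\section{Examples and discussion}\label{sec:examples}

We denote the eigenvalues of $M$ by $\mu_1(M)\leq\dots\leq\mu_n(M)$.

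\begin{example}[Behavior which (H2) excludes]\label{ex:radial}
Let $a:\R\to[1/2,2]$ be smooth with $|a'|\leq1/2$, and let $\phi'(r)=-\exp(-\int_0^{\log r}a)$. The function $\mu(r):=-\phi'(r)/r$ decreases from $\infty$ to $0$. The Hessian of $\phi(|x|)$ has the eigenvalue $a(\log r)\mu$ once and the eigenvalue $-\mu$ with multiplicity $n-1$. Define $g$ by $g(\mu(r))=a(\log r)\mu(r)$. Then $g(0+)=0$ and $g'=a-a'/(a+1)\in[1/6,7/3]$. Put $f(s):=s$ for $s\geq0$ and $f(s):=-g(-s)/(n-1)$ for $s<0$. The operator
\[
F(M):=-\sum_{i=1}^nf(\mu_i(M))
\]
satisfies (H1), and $\Phi=\phi(|x|)$ is upward-pointing for it.

If $a=1/2$ near $-\infty$ and $a=2$ near $+\infty$, then $\Phi$ is bounded. If $a\geq3/2$ and $\phi(\infty)=0$, then $\phi$ is comparable to $r|\phi'|$. If in addition $s^{-1}\int_0^sa$ has no limit as $s\to\pm\infty$, then $\log\Phi/\log|x|$ has no limit at either end.
\end{example}

\begin{example}[Dependence on $x$]
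Theorem \ref{thm:main} does not extend to operators $F(M,x)$ which satisfy (H1) uniformly and vanish at $M=0$. Take $\lambda=1$ and $\Lambda=3$. For small $\ep$, the positive functions
\[
u_p:=|x|^{1-n}+(p\cdot x)|x|^{-n},\qquad|p|\leq\ep,
\]
belong to $S(\Rp)$, and their differences are harmonic. Hence they all solve the equation with the operator
\[
F(M,x):=\min\Big\{\Pucci(M),\ \min_{|p|\leq\ep}\Pucci\big(M-D^2u_p(x)\big)\Big\},
\]
and $F(0,x)=0$. This gives an $n$-parameter family of upward-pointing solutions vanishing at infinity.
\end{example}

\begin{example}[The range of the exponents]\label{ex:range}
Let $a,\tilde a>0$, with $a\tilde a=1$ if $n=2$ and $a\tilde a>1$ if $n\geq3$. The operator
\[
F(M):=-(1+a)\mu_1(M)-\frac{a\tilde a-1}{n-2}\sum_{1<i<n}\mu_i(M)-(1+\tilde a)\mu_n(M),
\]
with no middle term if $n=2$, satisfies (H1) and (H2). It vanishes on the matrices with eigenvalues $(-1,\dots,-1,a)$ or $(-\tilde a,1,\dots,1)$. Its fundamental solutions are therefore radial, with $\alpha^*=a-1$ and $\tilde\alpha^*=\tilde a-1$.

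For $a=\tilde a=1+\kappa$ or $a=\tilde a=1+K$, a multiple of $F$ has ellipticity constants $\lambda,\Lambda$. These two operators, which appear in \cite[Section 4]{ASS}, give equality in \eqref{eq:exponents} and \eqref{eq:maxmin}.
\end{example}

\section{Classification of singularities and the Liouville theorem}\label{sec:sing}

Throughout this section $\zeta\in\{0,\infty\}$, and limits of functions are taken as $x\to\zeta$. Statements about positive solutions, or about peaks, transfer to negative solutions, or to pits, on replacing $F$ by $\tilde F$.

\subsection{A ratio limit theorem}
Let $v$ be a positive solution near $\zeta$, and fix $0<s<t$. The estimate $|x||Dv|\leq Cv$ bounds the derivative of $\log T_tv$ with respect to $\log t$. Hence, for a universal $L$,
\begin{equation}\label{eq:cont}
(s/t)^L\leq T_tv/T_sv\leq(t/s)^L\quad\text{near }\zeta.
\end{equation}
Since $m_{T_tv}(r)=t^2m_v(r/t)$, Lemma \ref{lem:growth} and then the Harnack inequality give
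\begin{equation}\label{eq:mono}
m_{T_tv}(r)\geq\frac ts\,m_{T_sv}(r)\quad\text{and}\quad T_tv\geq c\,\frac ts\,T_sv\quad\text{near }\zeta,
\end{equation}
with $c>0$ universal. If $v$ is a positive solution in all of $\Rp$, then \eqref{eq:cont} and \eqref{eq:mono} hold everywhere.

\begin{lem}\label{lem:touch}
Let $u,v$ be positive solutions near $\zeta$ with $\liminf u/v=1$. Then there are $r_j\to\zeta$ such that $\max_{\partial B_{r_j}}|u/v-1|\to0$.
\end{lem}

\begin{proof}
Choose $x_j\to\zeta$ with $u(x_j)/v(x_j)\to1$, and let $r_j:=|x_j|$. In the annulus $r_j/2<|x|<2r_j$, the function $v$ is comparable to $v(x_j)$. Thus there are $\ep_j\to0$ such that $u-v+\ep_jv(x_j)\geq0$ in this annulus. This function belongs to $S$ and is $o(v(x_j))$ at $x_j$. By the Harnack inequality it is $o(v(x_j))$ on all of $\partial B_{r_j}$.
\end{proof}

\begin{prop}\label{prop:ratio}
Let $u,v$ be positive solutions of \eqref{eq:F} near $\zeta$.
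\begin{itemize}
\item[(i)] If $0<s<t$, then $\liminf T_tv/T_sv>1$.
\item[(ii)] Either $u/v\to0$, or $u/v\to\infty$, or $u/T_\tau v\to1$ for some $\tau>0$.
\end{itemize}
\end{prop}

\begin{proof}
For (i) we may take $s=1$. The function $t\mapsto\liminf T_tv/v$ is continuous by \eqref{eq:cont}, and it exceeds $1$ for large $t$ by \eqref{eq:mono}. If it were equal to $1$ at some $t>1$, Lemma \ref{lem:touch} would give $m_{T_tv}(r_j)/m_v(r_j)\to1$, contrary to \eqref{eq:mono}. So it exceeds $1$ on all of $(1,\infty)$.

For (ii), let $f(t):=\liminf u/T_tv$. By \eqref{eq:cont}, either $f\equiv\infty$, or $f\equiv0$, or $f$ is positive, finite and continuous. In the first case $u/v\to\infty$.

If $f\equiv0$, fix $t<1$. The Harnack inequality gives $u\leq T_tv$ on a sequence of spheres tending to $\zeta$, and by comparison this holds near $\zeta$. By \eqref{eq:mono}, $\limsup u/v\leq t/c$. Hence $u/v\to0$.

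In the last case, \eqref{eq:mono} shows that $f(0+)=\infty$ and $f(\infty)=0$. So $f(\tau)=1$ for some $\tau$. Let $t>\tau$. By Lemma \ref{lem:touch} and (i), we have $u\leq T_tv$ on a sequence of spheres tending to $\zeta$, and hence near $\zeta$. Therefore $\limsup u/T_\tau v\leq(t/\tau)^L$. Now let $t\downarrow\tau$.
\end{proof}

\subsection{Comparison of singular solutions}
We now show that two solutions with peaks agree, after a dilation, up to a neutral function.

\begin{prop}\label{prop:compare}
Let $u,v$ be solutions near $\zeta$ which both have peaks at $\zeta$. Then $u(\zeta)$ and $v(\zeta)$ are both finite or both infinite. There is $\tau>0$ such that $u-T_tv$ has a peak for $t<\tau$, is neutral for $t=\tau$, and has a pit for $t>\tau$. If $u(\zeta),v(\zeta)\in\{0,+\infty\}$, then $u/T_\tau v\to1$.
\end{prop}

\begin{proof}
After adding constants we have $u(\zeta),v(\zeta)\in\{0,+\infty\}$. Fix $R$ so that $u$ and $v$ are defined in $E_R$ and $v<v(\zeta)$ there. We claim that
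\begin{equation}\label{eq:claim}
u-T_tv\ \text{ cannot have a peak at $\zeta$ for every }t>0.
\end{equation}
Suppose that it does.

If $\zeta=0$ and $t\geq1$, Lemma \ref{lem:types}(i) gives $u-T_tv\geq m_u(R)-t^2M_v(R/t)$ in $E_R$. Evaluate this at a maximum point of $T_tv$ on $\partial B_{R/2}$, and put $r=R/t$. We obtain
\[
M_v(r/2)\leq M_v(r)+Cr^2\qquad(0<r\leq R).
\]
Summing over dyadic radii gives $v(0)\leq M_v(r)+Cr^2$. Thus $v(0)=0$ and $m_{-v}(r)\leq Cr^2$. Since $-v>0$ in $E_R$, this contradicts Lemma \ref{lem:growth}.

If $\zeta=\infty$ and $s\leq1$, the function $T_su-v=T_s(u-T_{1/s}v)$ is defined in $E_R$ and has a peak. Its minimum over $E_R$ is therefore attained on $\partial B_R$. By Lemma \ref{lem:growth}, $|T_su|\leq Cs|x|$ in $E_R$. Letting $s\to0$ we find $v\leq M_v(R)<v(\infty)$ in $E_R$, which is absurd. This proves \eqref{eq:claim}, which also holds with $u$ and $v$ exchanged.

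By \eqref{eq:claim}, $u(\zeta)=v(\zeta)$. So near $\zeta$ the two functions are both positive and tend to $+\infty$, or both negative and tend to $0$. In either case, a function whose ratio to $u$ stays between two positive constants near $\zeta$ has a peak. If $u/v\to\infty$, then $(u-T_tv)/u\to1$ for every $t$, contrary to \eqref{eq:claim}. By symmetry $u/v\to0$ is also impossible. Proposition \ref{prop:ratio}(ii) now gives $\tau$ with $u/T_\tau v\to1$.

By Proposition \ref{prop:ratio}(i) and \eqref{eq:cont}, near $\zeta$ the ratio $(u-T_tv)/u$ stays between two positive constants if $t<\tau$, and between two negative constants if $t>\tau$. This gives the peaks and the pits. Finally, for each fixed $r$, let $t\uparrow\tau$ and $t\downarrow\tau$ in the two inequalities of Lemma \ref{lem:types}(i). We conclude that $u-T_\tau v$ is neutral.
\end{proof}

\subsection{Uniqueness and the Liouville theorem}

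\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be given by Proposition \ref{prop:existence}, and let $u$ be upward-pointing. By Lemma \ref{lem:types}(ii), both have peaks at $0$ and pits at $\infty$. By Proposition \ref{prop:compare}, there is exactly one $t$ for which $w:=u-T_t\Phi$ is neutral at $0$. The same proposition, applied to the pits at $\infty$, shows that $w$ is bounded on one side near infinity. Lemma \ref{lem:types}(ii) forces $w$ to be constant. Since constants are neutral, the pair $(t,b)$ is unique.

The function $\Phi(-x)$ is also an upward-pointing solution, so $\Phi(-x)=T_t\Phi(x)+b$. Applying this twice gives $\Phi=T_{t^2}\Phi+(1+t^2)b$. By uniqueness, $t=1$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
If $u$ is not constant, then by Lemma \ref{lem:types}(ii) either $u$ is upward-pointing for $F$, or $-u$ is upward-pointing for $\tilde F$. Apply Theorem \ref{thm:main}.
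\end{proof}

\subsection{Singularities at the origin and at infinity}
It remains to find the rate when the fundamental solution has a finite limit.

\begin{lem}\label{lem:rate}
Let $v$ be a positive solution in $\Rp$ with $v(\zeta)=0$. Let $u$ be a solution near $\zeta$ such that $u/v\to1$ and $u-v$ is neutral. Then $u-v=O(\delta^\gamma v)$ for a universal $\gamma>0$.
\end{lem}

\begin{proof}
We first show that, with universal constants,
\begin{equation}\label{eq:foliate}
c(t-s)v\leq T_tv-T_sv\leq C(t-s)v\quad\text{in }\Rp,\qquad\tfrac12\leq s<t\leq2.
\end{equation}
The upper bound follows from \eqref{eq:cont}. As $v$ has a pit at one end and a peak at the other, Proposition \ref{prop:compare} shows that $T_tv-T_sv$ is bounded on one side near each end. It tends to $0$ at $\zeta$, and it is positive near $\zeta$ by Proposition \ref{prop:ratio}(i). By Lemma \ref{lem:types}(ii), it is positive everywhere. At a minimum point of $T_sv$ on $\partial B_r$ it is at least $(t/s-1)T_sv$, by \eqref{eq:mono}. The Harnack inequality and \eqref{eq:cont} give the lower bound in \eqref{eq:foliate}.

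Suppose that $0<\ep\leq1/2$ and
\begin{equation}\label{eq:trap}
T_{1-\ep}v\leq u\leq T_{1+\ep}v\quad\text{in }E_r.
\end{equation}
By Proposition \ref{prop:ratio}(i), this holds for $\ep=1/2$ and some $r$. Since $u-v$ is neutral and tends to $0$, it vanishes at a point of $\partial B_{r'}$. At this point $u-T_{1-\ep}v$ and $T_{1+\ep}v-u$ are at least $c\ep v$, by \eqref{eq:foliate}. By the Harnack inequality the same is true on all of $\partial B_{r'}$, with a smaller universal $c$. The upper bound in \eqref{eq:foliate} then provides a universal $\theta\in(0,1)$ such that
\[
T_{1-\theta\ep}v\leq u\leq T_{1+\theta\ep}v\quad\text{on }\partial B_{r'}.
\]
All three functions tend to $0$ at $\zeta$, so these inequalities hold in $E_{r'}$. Thus \eqref{eq:trap} holds with $(\theta\ep,r')$ in place of $(\ep,r)$. Iteration and \eqref{eq:foliate} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:origin} and \ref{thm:infinity}]
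If $u$ is neutral at $\zeta$, Lemma \ref{lem:neutral} gives alternative (i). Otherwise $u$ has a peak or a pit. Exactly one of $\Phi$ and $-\tilde\Phi$ has the same type as $u$ at $\zeta$; call it $\Psi$. After adding constants, $u(\zeta)$ and $\Psi(\zeta)$ are zero or infinite. By Proposition \ref{prop:compare} they are equal, and there is $t$ such that $u/T_t\Psi\to1$ and $u-T_t\Psi$ is neutral.

If $\Psi(\zeta)$ is infinite, Lemma \ref{lem:neutral} gives $u\simeq_\zeta T_t\Psi$. If $\Psi(\zeta)=0$, then $\Psi$ has a strict sign in $\Rp$, and Lemma \ref{lem:rate} gives the same conclusion. When $\zeta=0$, Lemma \ref{lem:neutral} also shows that $u-T_t\Psi\in S(B_1)$.

If also $u\simeq_\zeta T_s\Psi$, then $T_s\Psi/T_t\Psi\to1$, so $s=t$ by Proposition \ref{prop:ratio}(i). Finally, the alternatives exclude each other, because (i) allows neither a peak nor a pit, while the relation $\simeq_\zeta$ preserves peaks and pits.
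\end{proof}

\section{Relations between the two fundamental solutions}\label{sec:duality}

\subsection{A conservation law}
We identify $\R^2$ with $\mathbb C$ and use the following facts from \cite[Chapters 3 and 5]{AIM}. If $f\in C^1(\mathbb C\setminus\{0\})$ satisfies $|f_{\bar z}|\leq k|f_z|$ with $k<1$, then $f=g\circ\chi$, where $g$ is holomorphic in $\mathbb C\setminus\{0\}$ and $\chi$ is a quasiconformal homeomorphism of $\mathbb C$ fixing $0$. This is the Sto\"ilow factorization. Such homeomorphisms form a group. They preserve orientation, belong to $W^{1,2}_{\mathrm{loc}}$, are locally H\"older continuous, and satisfy $\max_{\partial B_r}|\chi|\leq C\min_{\partial B_r}|\chi|$ with $C$ independent of $r$.

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
\emph{Step 1: reduction to the plane.} Restrict $F$ to the Hessians of functions of $x':=(x_1,x_2)$. This gives an operator in the plane which satisfies (H1), and restriction commutes with duality. Let $\phi$ be upward-pointing for the restricted operator. It suffices to show that $\phi(0)=\infty$ implies $\Phi(0)=\infty$.

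Suppose that $\phi(0)=\infty$ and $\Phi(0)<\infty$. The function $T_t\phi(x')$ solves \eqref{eq:F} where $x'\neq0$ and tends to $+\infty$ as $x'\to0$. It is at least $m_{T_t\phi}(1)$ for $|x'|\leq1$. By the maximum principle,
\[
\Phi(x)-T_t\phi(x')\leq M_\Phi(1)-m_{T_t\phi}(1)\quad\text{in }B_1\setminus\{x'=0\}.
\]
By Lemma \ref{lem:growth}, $T_t\phi\to0$ locally uniformly in $\R^2\setminus\{0\}$ as $t\to0$. Hence $\Phi(0)\leq M_\Phi(1)$, a contradiction. From now on $n=2$.

\emph{Step 2: a change of operator.} The operator
\[
\max\{F-1,\min\{-\lambda\trace,F+1\}\}
\]
satisfies (H1). Mollifying it with an even kernel of small support, we get a smooth operator $G$ which satisfies (H1), equals $-\lambda\trace$ near the zero matrix, and has $|F-G|\leq C$.

Suppose that the upward-pointing solution $\phi$ for $G$ has $\phi(0)=\infty$. Since $|F(D^2\phi)|\leq C$, the functions $\phi\pm C'(1-|x|^2)$ are a supersolution and a subsolution of \eqref{eq:F} for large $C'$. So the solution of \eqref{eq:F} in $B_1\setminus\bar B_\rho$ with boundary values $\phi$ differs from $\phi$ by at most $C'$. Letting $\rho\to0$ along a subsequence, we obtain a solution in $B_1\setminus\{0\}$ which tends to $+\infty$ at $0$. By Proposition \ref{prop:compare}, $\Phi(0)=\infty$. The same argument applies to the dual operators. We may therefore assume that $F=G$.

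\emph{Step 3: the Hessian maps.} Suppose that $\Phi$ and $\Psi:=-\tilde\Phi$ both have finite limits at $0$, and let $w$ be either of them. By the interior estimates,
\begin{equation}\label{eq:small}
|x||Dw|+|x|^2|D^2w|\to0\quad\text{as }x\to0.
\end{equation}
At infinity $w=O(|x|)$, so $D^2w\to0$ and $w$ is harmonic outside a disc. By B\^ocher's theorem and inversion,
\begin{equation}\label{eq:log}
w=c_w\log|z|+h_w(1/z)\quad\text{for large }|z|,
\end{equation}
with $h_w$ harmonic near $0$. Since $\Phi$ has a pit and $\Psi$ has a peak at infinity, $c_\Phi<0<c_\Psi$.

Let $k:=(\Lambda-\lambda)/(\Lambda+\lambda)$. If $\pucci(N)\leq0\leq\Pucci(N)$, the eigenvalues of $N$ satisfy $|\mu_1+\mu_2|\leq k|\mu_1-\mu_2|$. This applies to $D^2w$ and, through difference quotients, to each directional derivative $\partial_eD^2w$. Hence
\[
|w_{z\bar z}|\leq k|w_{zz}|,\qquad|\partial_ew_{z\bar z}|\leq k|\partial_ew_{zz}|.
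\]
As $w_{z\bar z}$ is real, maximizing over unit vectors $e$ gives $2|w_{zz\bar z}|\leq k(|w_{zzz}|+|w_{zz\bar z}|)$. Thus both $f=w_z$ and $f=w_{zz}$ satisfy $|f_{\bar z}|\leq k|f_z|$. In each case write $f=g\circ\chi$. By \eqref{eq:small} and the H\"older continuity of $\chi$, the function $g$ has at most a pole at $0$. By \eqref{eq:log}, it tends to zero at infinity and is not identically zero. So $g$ is a polynomial in $1/z$, of some degree $d\geq1$, with no constant term.

Take first $f=w_z$. In a small punctured disc $w$ has no critical points, and there the winding number of $w_z$ around the origin is $-d$. For values of $w$ close to $w(0)$, the level sets are compact subsets of this punctured disc. A component of one of them is a smooth Jordan curve, which surrounds the origin by the maximum principle. The normal field $Dw$ turns once along it, so $w_z$ has winding number $-1$. Thus $d=1$, and $w_z$ is injective.

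It follows that $w_{zz}$ has no zeros. Indeed, at a zero we would have $D^2w=0$, so $w$ would be harmonic nearby, and $w_z$ would be an injective holomorphic function with a critical point. For $f=w_{zz}$ we deduce that $g=cz^{-d}$, and the winding number at infinity gives $d=2$ by \eqref{eq:log}. Therefore $\Phi_{zz}=1/\chi_1^2$ and $\Psi_{zz}=1/\chi_2^2$, for quasiconformal homeomorphisms $\chi_1,\chi_2$ fixing $0$.

Set $y:=\chi_2^{-1}\circ\chi_1$. The matrices $D^2\Phi(x)$ and $D^2\Psi(y(x))$ have the same traceless part, and $F$ vanishes on both. By (H1),
\begin{equation}\label{eq:match}
D^2\Phi(x)=D^2\Psi(y(x))\qquad(x\neq0).
\end{equation}

\emph{Step 4: the conserved quantity.} Consider the continuous $W^{1,2}_{\mathrm{loc}}$ vector field
\[
W(x):=D\Psi(y)-D^2\Phi(x)y=D\Psi(y)-D^2\Psi(y)y,\qquad y=y(x).
\]
When we differentiate the first expression, the terms containing $Dy$ cancel by \eqref{eq:match}. What remains is $\partial_jW_i=-\sum_l\Phi_{ijl}y_l$, which is continuous and symmetric in $i,j$. So $W$ is $C^1$ and curl-free, and
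\[
I:=\oint_{\partial B_r}W\cdot dx
\]
does not depend on $r$.

By \eqref{eq:log} and \eqref{eq:match}, the complex number $y^2/x^2$ tends to $c_\Psi/c_\Phi<0$ as $x\to\infty$. Hence $y/x\to i\omega$ for some real $\omega\neq0$. Also $W=2c_\Psi y/|y|^2+O(|y|^{-2})$. Letting $r\to\infty$ we find $I=4\pi c_\Psi/\omega\neq0$.

Near the origin, \eqref{eq:small} gives $|W|=o(1/|y|)$. If there were $x_j\to0$ with $|y(x_j)|\geq|x_j|$, we would have $|y|\geq c|x_j|$ on the whole circle $|x|=|x_j|$, and so $I=0$. Therefore $|y(x)|<|x|$ for all small $x\neq0$. But this step applies equally with $\Phi$ and $\Psi$ exchanged and with $y$ replaced by its inverse. It then gives $|x|<|y(x)|$ for all small $x\neq0$, a contradiction.
\end{proof}

\subsection{The scaling exponents}
We now assume (H2), take $\Phi$ and $\tilde\Phi$ as in Theorem \ref{thm:ASS}, and set
\[
a:=\alpha^*+1,\qquad\tilde a:=\tilde\alpha^*+1.
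\]
Let $U:=(\log|\Phi|)/\alpha^*$ if $\alpha^*\neq0$, and $U:=\Phi$ otherwise. Then $U\in C^1(\Rp)$, $U(sx)=U(x)-\log s$, and
\begin{equation}\label{eq:U}
F(D^2U+\alpha^*DU\otimes DU)=0
\end{equation}
in the viscosity sense. Define $V$ from $\tilde\Phi$ in the same way. We write $X[\xi]:=\xi\cdot X\xi$.

\begin{lem}\label{lem:sums}
Let $\psi$ be smooth, and suppose that $U(x)+V(y)-\psi(x,y)$ has a local maximum at a point with $x,y\neq0$. Put $p:=-D_x\psi$ and $q:=-D_y\psi$ at this point. Then there are symmetric matrices $X,Y$ with
\begin{gather*}
X[\xi]+Y[\eta]\leq D^2\psi[(\xi,\eta)]\quad\text{for all }\xi,\eta\in\R^n,\\
F(X+\alpha^*p\otimes p)\leq0,\qquad\tilde F(Y+\tilde\alpha^*q\otimes q)\leq0.
\end{gather*}
At a local minimum, the same holds with the three inequalities reversed.
\end{lem}

\begin{proof}
For each $\ep>0$, \cite[Theorem 3.2]{CIL} gives such matrices with $D^2\psi+\ep(D^2\psi)^2$ in place of $D^2\psi$. They are bounded above as $\ep\to0$, and hence bounded, by (H1) and the last two inequalities. Pass to a subsequential limit. Minima are treated symmetrically.
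\end{proof}

We divide the proof of Theorem \ref{thm:exponents} into three propositions.

\begin{prop}\label{prop:lower}
We have $a>\kappa$, $\tilde a>\kappa$ and $(a-\kappa)(\tilde a-\kappa)\geq1$.
\end{prop}

\begin{proof}
Let $\psi(x,y):=-\frac12\log(|x|^2|y|^2-(x\cdot y)^2)$. The function $U(x)+V(y)-\psi(x,y)$ is homogeneous of degree $0$ in each variable, and it tends to $-\infty$ as $x$ and $y$ become parallel. So it has a maximum at a linearly independent pair $(x,y)$. The vectors $p,q$ of Lemma \ref{lem:sums} form the basis of $\Pi:=\operatorname{span}\{x,y\}$ dual to $x,y$.

Let a prime denote projection onto $\Pi^\perp$. The Gram matrix of $x+s\xi$, $y+s\eta$ is the sum of the Gram matrices of their projections onto $\Pi$ and onto $\Pi^\perp$. Hence
\[
\psi(x+s\xi,y+s\eta)=\psi(x,y)-\log\det\begin{pmatrix}1+sp\cdot\xi&sp\cdot\eta\\ sq\cdot\xi&1+sq\cdot\eta\end{pmatrix}-\frac{s^2}2R+O(s^3),
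\]
where $R:=|p|^2|\xi'|^2+2(p\cdot q)\,\xi'\cdot\eta'+|q|^2|\eta'|^2\geq0$. Thus
\[
D^2\psi[(\xi,\eta)]=(p\cdot\xi)^2+(q\cdot\eta)^2+2(q\cdot\xi)(p\cdot\eta)-R.
\]
With $X,Y$ from Lemma \ref{lem:sums}, the matrices $Z:=p\otimes p-X$ and $\tilde Z:=q\otimes q-Y$ satisfy
\begin{equation}\label{eq:Z}
Z[\xi]+\tilde Z[\eta]\geq-2(q\cdot\xi)(p\cdot\eta)+R.
\end{equation}

Dropping $R$ and rescaling $\xi$ and $\eta$, we get $Z,\tilde Z\geq0$ and $Z[\xi]\tilde Z[\eta]\geq(q\cdot\xi)^2(p\cdot\eta)^2$. So $\sigma:=\inf\{Z[\xi]:q\cdot\xi=1\}$ is positive, and
\[
N:=Z-\sigma\,q\otimes q\geq0,\qquad\tilde N:=\tilde Z-\sigma^{-1}p\otimes p\geq0.
\]
Taking $\xi\in\Pi^\perp$ and $\eta=0$ in \eqref{eq:Z} shows that $\trace N\geq(n-2)|p|^2$. By (H1),
\begin{align*}
0\geq F(a\,p\otimes p-\sigma\,q\otimes q-N)&\geq F(a\,p\otimes p-\sigma\,q\otimes q)+\lambda(n-2)|p|^2\\
&\geq F((a-\kappa)\,p\otimes p-\sigma\,q\otimes q).
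\end{align*}
In particular $a>\kappa$. In the same way, $\tilde F((\tilde a-\kappa)\,q\otimes q-\sigma^{-1}p\otimes p)\leq0$ and $\tilde a>\kappa$. By (H2) and the definition of $\tilde F$, we conclude that
\[
F((a-\kappa)\,p\otimes p-\sigma\,q\otimes q)\leq0\leq F((\tilde a-\kappa)^{-1}p\otimes p-\sigma\,q\otimes q).
\]
Now (H1) gives $a-\kappa\geq(\tilde a-\kappa)^{-1}$.
\end{proof}

\begin{prop}\label{prop:upper}
If $n\geq3$, then $(a-K)_+(\tilde a-K)_+\leq1$.
\end{prop}

\begin{proof}
Dividing $F$ by $\lambda$, we may assume that $\lambda=1$. Then $K=\Lambda(n-2)\geq\Lambda$.

\emph{Step 1: minimization over orthogonal pairs.} Let
\[
\psi_0:=-\log|x|-\log|y|,\qquad\vartheta:=\frac{x\cdot y}{|x||y|},\qquad\psi_j:=\psi_0-\frac j2\vartheta^2.
\]
By homogeneity, $U(x)+V(y)-\psi_j$ has a minimum at a pair $(x_j,y_j)$ of unit vectors, and $\vartheta_j:=\vartheta(x_j,y_j)\to0$. Put $\nu_j:=-j\vartheta_j$. Since $DU(x_j)=-x_j+\nu_j(y_j-\vartheta_jx_j)$, the numbers $\nu_j$ are bounded. The matrices $X_j,Y_j$ from Lemma \ref{lem:sums} satisfy
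\[
X_j[\xi]+Y_j[\eta]\geq(D^2\psi_0+\nu_jD^2\vartheta)[(\xi,\eta)]\geq-C(|\xi|^2+|\eta|^2)
\]
on the hyperplane $H_j:=\{D\vartheta(x_j,y_j)\cdot(\xi,\eta)=0\}$.

These matrices are bounded. Indeed, $\operatorname{diag}(X_j,Y_j)$ has at most one eigenvalue below $-C$. So one block, say $Y_j$, is at least $-CI$, and the inequality for $\tilde F$ then bounds it above. Since $|D_x\vartheta|=|D_y\vartheta|\neq0$ at $(x_j,y_j)$, every $\xi$ can be completed to $(\xi,\eta)\in H_j$ with $|\eta|\leq|\xi|$. Thus $X_j$ is also bounded below, and the inequality for $F$ bounds it above.

Pass to a subsequence along which $(x_j,y_j,\nu_j,X_j,Y_j)\to(e_1,e_2,\nu,X,Y)$, in suitable orthonormal coordinates. Put
\[
p:=e_1-\nu e_2,\quad q:=e_2-\nu e_1,\quad M:=X+\alpha^*p\otimes p,\quad N:=Y+\tilde\alpha^*q\otimes q.
\]
Then $F(M)\geq0$ and $\tilde F(N)\geq0$. Write $\xi':=(\xi_3,\dots,\xi_n)$. At $(e_1,e_2)$, on the limiting hyperplane $\xi_2+\eta_1=0$, we have
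\begin{align*}
D^2\psi_0[(\xi,\eta)]&=2\xi_1^2-|\xi|^2+2\eta_2^2-|\eta|^2,\\
D^2\vartheta[(\xi,\eta)]&=2\xi\cdot\eta=2(\xi'\cdot\eta'-\xi_1\xi_2-\eta_1\eta_2).
\end{align*}
Consequently, whenever $\xi_2+\eta_1=0$,
\begin{multline}\label{eq:MN}
M[\xi]+N[\eta]\geq a(p\cdot\xi)^2+\tilde a(q\cdot\eta)^2-(1+\nu^2)(\xi_2^2+\eta_1^2)\\
-|\xi'|^2-|\eta'|^2+2\nu\,\xi'\cdot\eta'.
\end{multline}

\emph{Step 2: a common linear operator.} For $s,t\geq0$ we have
\[
\Pucci(sM+tN)\geq F(sM)-F(-tN)\geq0.
\]
So the compact convex set $\{(\trace AM,\trace AN):I\leq A\leq\Lambda I\}$ cannot be strictly separated from the quadrant $(-\infty,0]^2$. Hence there is $A$ with $I\leq A\leq\Lambda I$, $\trace AM\leq0$ and $\trace AN\leq0$.

Let $\xi:=\sqrt{A_{11}/A_{22}}\,Ae_2$ and $\eta:=-\sqrt{A_{22}/A_{11}}\,Ae_1$, so that $\xi_2+\eta_1=0$. The matrix $A_{11}A-\xi\otimes\xi$ is nonnegative and annihilates $e_2$. It is therefore a sum $\sum\xi^i\otimes\xi^i$ with $\xi^i_2=0$. Likewise $A_{22}A-\eta\otimes\eta=\sum\eta^i\otimes\eta^i$ with $\eta^i_1=0$. Add the inequalities \eqref{eq:MN} for the pairs $(\xi,\eta)$, $(\xi^i,0)$ and $(0,\eta^i)$. The left sides add up to $A_{11}\trace AM+A_{22}\trace AN\leq0$. With
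\[
P:=A_{11}A[p],\quad Q:=A_{22}A[q],\quad m:=\tfrac12(A_{11}+A_{22}),\quad d:=\tfrac12(A_{11}-A_{22}),
\]
and using $\sum_{i\geq3}A_{ii}\leq K$, we obtain
\[
aP+\tilde aQ\leq2(1+\nu^2)A_{11}A_{22}+2mK+2\nu\sum_{i\geq3}A_{1i}A_{2i}.
\]
Direct expansion gives
\begin{equation}\label{eq:PQ}
P+Q=4d^2+2(1+\nu^2)A_{11}A_{22}-4\nu mA_{12}.
\end{equation}
Therefore
\begin{equation}\label{eq:key}
aP+\tilde aQ\leq(P+Q-4d^2)+2mK+2\nu(A^2)_{12}.
\end{equation}

\emph{Step 3: three elementary inequalities.} We claim that
\begin{gather}
P+Q-4d^2\leq2\sqrt{PQ},\label{eq:e1}\\
|(A^2)_{12}|\leq\Lambda\sqrt{m(m-1)},\label{eq:e2}\\
2m+2|\nu|\sqrt{m(m-1)}\leq P+Q.\label{eq:e3}
\end{gather}
With $\Delta:=A_{11}A_{22}-A_{12}^2>0$ we have
\[
P=(A_{11}-\nu A_{12})^2+\nu^2\Delta,\qquad Q=(A_{22}-\nu A_{12})^2+\nu^2\Delta.
\]
The triangle inequality in $\R^2$ gives $|\sqrt P-\sqrt Q|\leq2|d|$, which is \eqref{eq:e1}.

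From $0\leq A^2-I\leq(\Lambda+1)(A-I)$ we get $|(A^2)_{12}|\leq(\Lambda+1)(m-1)$. From $I\leq A^2\leq\Lambda^2I$ we get $|(A^2)_{12}|\leq(\Lambda^2-1)/2$. So, with $\mu:=\min\{m,(\Lambda+1)/2\}$,
\[
|(A^2)_{12}|\leq(\Lambda+1)(\mu-1)\leq(\Lambda-1)\mu.
\]
The geometric mean of these two bounds gives \eqref{eq:e2}.

If $|\nu|\geq1$, then \eqref{eq:e3} follows from $P+Q\geq2m(1+\nu^2)$. If $|\nu|\leq1$, we use \eqref{eq:PQ}, the identity $A_{11}A_{22}=m^2-d^2$ and the bound $|A_{12}|\leq m-1$ to get
\begin{align*}
P+Q-2m&\geq2m\big(m-1+m\nu^2-2|\nu|(m-1)\big)\\
&\geq4m|\nu|\big(\sqrt{m(m-1)}-(m-1)\big)\\
&=\frac{4m|\nu|\sqrt{m-1}}{\sqrt m+\sqrt{m-1}}\geq2|\nu|\sqrt{m(m-1)}.
\end{align*}
This proves \eqref{eq:e3}.

Since $\Lambda\leq K$, inserting \eqref{eq:e1}--\eqref{eq:e3} into \eqref{eq:key} yields
\[
(a-K)P+(\tilde a-K)Q\leq2\sqrt{PQ}.
\]
As $P,Q>0$, the proposition follows from the inequality of the arithmetic and geometric means.
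\end{proof}

In the plane, the Legendre transform produces one fundamental solution from the other.

\begin{prop}\label{prop:plane}
If $n=2$, then $a\tilde a=1$.
\end{prop}

\begin{proof}
The function $\rho:=e^{-U}$ is positive, $C^2$ and homogeneous of degree $1$ in $\R^2\setminus\{0\}$. Equation \eqref{eq:U} is equivalent to
\begin{equation}\label{eq:rho}
F(a\,D\rho\otimes D\rho-\rho D^2\rho)=0.
\end{equation}
Let $J$ be the rotation by $\pi/2$. At a point $x$ with $\rho(x)=1$, put $p:=D\rho(x)$. By homogeneity, $p\cdot x=1$ and $D^2\rho(x)=\sigma Jx\otimes Jx$ for some $\sigma$. By \eqref{eq:rho} and (H1), $\sigma>0$.

The Hessian of $\rho^2/2$ at $x$ is $p\otimes p+\sigma Jx\otimes Jx$. It is positive definite, with inverse $x\otimes x+\sigma^{-1}Jp\otimes Jp$. So $\rho^2/2$ is strictly convex, and its Legendre transform has the form $\rho_*^2/2$, with $\rho_*$ positive, $C^2$ and homogeneous of degree $1$ away from the origin. The points $p$ fill the curve $\{\rho_*=1\}$, and
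\[
D\rho_*(p)=x,\qquad D^2\rho_*(p)=\sigma^{-1}Jp\otimes Jp.
\]
For $\tilde\rho(y):=\rho_*(J^{-1}y)$ we find, at $y=Jp$,
\[
a^{-1}D\tilde\rho\otimes D\tilde\rho-\tilde\rho D^2\tilde\rho=-(a\sigma)^{-1}\big(a\,p\otimes p-\sigma Jx\otimes Jx\big).
\]
Thus $\tilde\rho$ satisfies \eqref{eq:rho} with $\tilde F$ and $1/a$ in place of $F$ and $a$. Reversing the change of unknown gives an upward-pointing solution for $\tilde F$ whose gradient is homogeneous of degree $-1/a$. By Theorem \ref{thm:main}, $\tilde a=1/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
Propositions \ref{prop:lower}, \ref{prop:upper} and \ref{prop:plane} give \eqref{eq:exponents}. One factor on its right side must be at least $1$, and one factor on its left side must be at most $1$. This is \eqref{eq:maxmin}.
\end{proof}

\end{document}
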